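\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{m-1}}

\begin{document}

\title[Uniform bounds for the heat content: a short proof]{A short proof of uniform bounds for the heat content of open sets with $R$-smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give (i) a short proof of the uniform two-term estimate of van den Berg and Gittins for the heat content of an open set in $\R^m$ with $R$-smooth boundary and finite measure, (ii) a reduction of the constant in that estimate from $m^32^{m+2}$ to $\pi m^2$, which is of optimal order in $m$.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we estimate how much heat remains at time $t$ in an open set $D\subset\R^m$, $m\ge2$, of finite Lebesgue measure $|D|$, when the temperature at time $0$ is the indicator function $\mathds{1}_D$ and no boundary condition is imposed. With
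\begin{equation*}
p(x,y;t)=(4\pi t)^{-m/2}e^{-|x-y|^2/(4t)},
\end{equation*}
the temperature is
\begin{equation*}
u_D(x;t)=\int_Ddy\,p(x,y;t).
\end{equation*}
This function takes values in $[0,1]$, is smooth on $\R^m\times(0,\infty)$, solves $\partial u_D/\partial t=\Delta u_D$ there, and tends to $1$ at each point of $D$ as $t\downarrow0$. The \emph{heat content of $D$ in $\R^m$} is
\begin{equation*}
H_D(t)=\int_Ddx\,u_D(x;t).
\end{equation*}
By dominated convergence,
\begin{equation}\label{e1}
\lim_{t\downarrow0}H_D(t)=|D|.
\end{equation}
Let $\Hm$ be the $(m-1)$-dimensional Hausdorff measure. When $\Hm(\partial D)$ is finite we put
\begin{equation*}
E_D(t)=H_D(t)-|D|+\pi^{-1/2}\Hm(\partial D)t^{1/2}.
\end{equation*}

Ledoux \cite{L} proved that $E_D(t)\ge0$ for sets with smooth boundary. Miranda, Pallara, Paronetto and Preunkert \cite{MPPP} showed that $E_D(t)=o(t^{1/2})$, $t\downarrow0$, if $D$ is bounded and of class $C^{1,1}$, and extended this to sets of finite perimeter. Further terms of the expansion can be found in \cite{AMM} for $C^{1,1}$ boundaries, in \cite{vdBG} for smooth subdomains of Riemannian manifolds, and in \cite{DFM} for sets of positive reach. These expansions concern the limit $t\downarrow0$. An explicit bound which is valid at every $t>0$ was obtained by van den Berg and Gittins \cite{vdBGi} under the following hypothesis.

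\begin{definition}\label{def1}
Let $R>0$. The boundary of an open set $D\subset\R^m$ is called $R$-smooth if every $x\in\partial D$ is the only common point of the closures of two open balls of radius $R$, one contained in $D$ and the other in $\R^m-\bar D$.
\end{definition}

Their main result, Theorem 2 in \cite{vdBGi}, asserts that if $\partial D$ is $R$-smooth and $|D|<\infty$, then
\begin{equation}\label{e2}
|E_D(t)|\le m^32^{m+2}|D|R^{-2}t,\quad t>0.
\end{equation}
Since $\pi m^2<m^32^{m+2}$, inequality \eqref{e2} is contained in the theorem below.

\begin{theorem}\label{the1}
Suppose that $m\ge2$, that $D\subset\R^m$ is open, that $|D|<\infty$, and that $\partial D$ is $R$-smooth. Then $\Hm(\partial D)<\infty$, and for every $t>0$,
\begin{equation}\label{e3}
0\le E_D(t)\le\frac m2\,\Hm(\partial D)R^{-1}t\le\pi m^2|D|R^{-2}t.
\end{equation}
\end{theorem}

The constant $\pi m^2$ cannot be replaced by one smaller than $m^2/(4\pi)$. Indeed, let $D$ be a ball of radius $R$, so that $\Hm(\partial D)=m|D|/R$, and let $t=4\pi R^2/m^2$. Then $E_D(t)=H_D(t)+|D|\ge|D|=(4\pi)^{-1}m^2|D|R^{-2}t$.

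The proof of \eqref{e2} in \cite{vdBGi} bounds the temperature from above and from below in a layer along $\partial D$, treats the rest of $D$ separately, and integrates over the surfaces parallel to $\partial D$. It relies on estimates for the areas of these surfaces from \cite{vdB87}, and on the inequality $\Hm(\partial D)\le m|D|/R$ from \cite{vdBD}. We estimate the heat flux through $\partial D$ instead. At each boundary point the flux differs from that of a half-space by at most $m/(2R)$, and integrating this bound over $\partial D$ and over time gives the first two inequalities in \eqref{e3}. The third follows from the second because $H_D\ge0$. Thus no boundary layer or parallel surface appears, and the only result we use without proof, beyond the facts about $u_D$ recalled above, is the divergence theorem.

The first step of this argument is not new. Differentiating in $t$ and integrating by parts is the method of Ledoux \cite{L}, and the lower bound in \eqref{e3} is his inequality. The same step, followed by a blow-up of $D$ to a half-space, is used in \cite{MPPP}. What we add is the pointwise comparison \eqref{e9}, which makes the passage to the half-space quantitative for all $t$, and the observation that the resulting estimate supplies its own bound for $\Hm(\partial D)$.

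The paper has two further sections. Section \ref{sec2} contains the standard facts about $R$-smooth boundaries which allow us to apply the divergence theorem (Proposition \ref{prop1}). In Section \ref{sec3} we bound the flux (Lemma \ref{lem1}) and deduce Theorem \ref{the1}.

\section{Geometrical facts for open sets with $R$-smooth boundary}\label{sec2}
From now on $D$ is as in Theorem \ref{the1}, and $B(x;r)$ is the open ball with centre $x$ and radius $r$. The two balls in Definition \ref{def1} are tangent at $x$. So for each $x\in\partial D$ we can choose a unit vector $n(x)$ with
\begin{equation}\label{e4}
B(x-Rn(x);R)\subset D,\qquad B(x+Rn(x);R)\subset\R^m-\bar D.
\end{equation}
A point $y\notin D$ lies outside the first ball, and a point $y\in\bar D$ lies outside the second. Expanding $|y-x\pm Rn(x)|^2\ge R^2$ gives
\begin{equation}\label{e5}
\frac{|x-y|^2}{2R}\ge
\begin{cases}
\phantom{-}(x-y)\cdot n(x),& y\in\R^m-D,\\
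-(x-y)\cdot n(x),& y\in\bar D.
\end{cases}
\end{equation}

The next proposition is well known; see Proposition 9 in \cite{vdBGi}, Lemma 2.2 in \cite{AKSZ}, and \cite{LP}. We include a proof only to keep the paper self-contained. The argument for (ii) follows Lewicka and Peres \cite{LP}.

\begin{proposition}\label{prop1}
\textup{(i)} $D$ is bounded.

\noindent\textup{(ii)} $\partial D$ is of class $C^1$, with outward unit normal $n$, and $\Hm(\partial D)<\infty$.
\end{proposition}

\begin{proof}
(i) An unbounded $\partial D$ would contain infinitely many points at mutual distances greater than $4R$. Their interior balls would be disjoint, contradicting $|D|<\infty$. So $\partial D\subset B(0;r)$ for some $r$. The set $\R^m-B(0;r)$ is connected, misses $\partial D$, and has infinite measure. Hence it misses $D$.

\noindent(ii) Let $x,y\in\partial D$. The interior ball at either point is disjoint from the exterior ball at the other, so $|x-y\pm R(n(x)+n(y))|\ge2R$. Squaring and adding these two inequalities, and using $|n(x)+n(y)|^2=4-|n(x)-n(y)|^2$, we find that
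\begin{equation}\label{e6}
|n(x)-n(y)|\le|x-y|/R.
\end{equation}
Take coordinates $x=(x',x_m)$ in which a given boundary point is $0$ and $n(0)=(0,1)$, and let $U=\{|x'|<R/8,\ |x_m|<R/8\}$. For $x,y\in U\cap\partial D$ we have by \eqref{e5} and \eqref{e6} that
\begin{equation}\label{e7}
|(x-y)\cdot n(x)|\le\frac{|x-y|^2}{2R}\le\frac{|x-y|}4,\qquad|n(x)-n(0)|\le\frac14.
\end{equation}
Hence $|x_m-y_m|\le|x-y|/2$, and so $|x-y|\le2|x'-y'|$. For $|x'|<R/8$, the segment from $(x',-R/8)$ to $(x',R/8)$ starts in the interior ball at $0$ and ends in the exterior one. It therefore meets $\partial D$, and by the last inequality it does so in a single point $(x',\phi(x'))$. Thus $\phi$ is Lipschitz, and $U\cap D$ is the part of $U$ below its graph. The first inequality in \eqref{e7} now shows that $\phi$ is differentiable, with $\nabla\phi(x')=-n'(x)/n_m(x)$ at $x=(x',\phi(x'))$. This gradient is continuous by \eqref{e6}, and its form identifies $n$ as the outward unit normal. By (i), finitely many such graphs cover $\partial D$, so $\Hm(\partial D)<\infty$.
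\end{proof}

\section{Proof of Theorem \ref{the1}}\label{sec3}
We first compare the flux $-n\cdot\nabla u_D$ with its value $(4\pi t)^{-1/2}$ for a half-space.

\begin{lemma}\label{lem1}
For all $x\in\partial D$ and $t>0$,
\begin{equation*}
0\le(4\pi t)^{-1/2}+n(x)\cdot\nabla u_D(x;t)\le\frac m{2R}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h(y)=(x-y)\cdot n(x)$ and $h_+=\max\{h,0\}$. Since $\nabla_xp=-(x-y)p/(2t)$,
\begin{equation*}
n(x)\cdot\nabla u_D(x;t)=-\frac1{2t}\int_Ddy\,h(y)p(x,y;t).
\end{equation*}
Integrating out the directions orthogonal to $n(x)$, we also have that
\begin{equation*}
\frac1{2t}\int_{\R^m}dy\,h_+(y)p(x,y;t)=\frac{(4\pi t)^{-1/2}}{2t}\int_0^\infty d\zeta\,\zeta e^{-\zeta^2/(4t)}=(4\pi t)^{-1/2}.
\end{equation*}
The sum of these two identities is
\begin{equation}\label{e8}
(4\pi t)^{-1/2}+n(x)\cdot\nabla u_D(x;t)=\frac1{2t}\int_{\R^m}dy\,\big(h_+(y)-h(y)\mathds{1}_D(y)\big)p(x,y;t).
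\end{equation}
The function $h_+-h\mathds{1}_D$ equals $\max\{h,0\}$ on $\R^m-D$ and $\max\{-h,0\}$ on $D$. So by \eqref{e5},
\begin{equation}\label{e9}
0\le h_+(y)-h(y)\mathds{1}_D(y)\le\frac{|x-y|^2}{2R},\quad y\in\R^m.
\end{equation}
The lemma follows from \eqref{e8}, \eqref{e9} and $\int_{\R^m}dy\,|x-y|^2p(x,y;t)=2mt$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{the1}.}
By Proposition \ref{prop1} we may differentiate $H_D$ under the integral sign, and apply the divergence theorem for bounded open sets with $C^1$ boundary (Appendix C.2 in \cite{E}). This gives
\begin{equation*}
H_D'(t)=\int_Ddx\,\Delta u_D(x;t)=\int_{\partial D}d\Hm(x)\,n(x)\cdot\nabla u_D(x;t).
\end{equation*}
Since $E_D'(t)=H_D'(t)+(4\pi t)^{-1/2}\Hm(\partial D)$, Lemma \ref{lem1} yields
\begin{equation*}
0\le E_D'(t)\le\frac m{2R}\Hm(\partial D).
\end{equation*}
By \eqref{e1}, $E_D(t)\to0$ as $t\downarrow0$. Integrating in time, we obtain the first two inequalities in \eqref{e3}.

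The second of them, together with $H_D(t)\ge0$, implies that
\begin{equation*}
\Big(\pi^{-1/2}t^{1/2}-\frac{mt}{2R}\Big)\Hm(\partial D)\le|D|,\quad t>0.
\end{equation*}
The choice $t=R^2/(\pi m^2)$ gives $\Hm(\partial D)\le2\pi m|D|/R$, and hence the third inequality in \eqref{e3}.\hfill$\Box$

\end{document}
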